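\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lem]{Example}
\newtheorem{prob}{Problem}

\def\s{\sigma} \def\e{\varepsilon} \def\FF{\mathbb{F}}
\def\gp#1{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext} \DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Skew}{Skew} \DeclareMathOperator{\Sym}{Sym}
\def\GL{{\rm GL}} \def\AGL{{\rm AGL}} \def\PGL{{\rm PGL}}
\def\PSL{{\rm PSL}} \def\PGammaL{{\rm P\Gamma L}}

\begin{document}

\title{The number of skew-morphisms of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The skew-morphisms of a finite group $G$ describe the products of $G$ with a core-free cyclic complement, and with them the regular Cayley maps on $G$. They have been counted for several special families of groups. In this paper we treat arbitrary finite groups. For fixed $d\geqslant2$, the largest number of skew-morphisms of a $d$-generator group of order at most $n$ is shown to be $n^{\Theta(\sqrt{\log n})}$, and the same holds for regular Cayley maps (see Theorems 1.1 and 1.2). For $d$-generator nilpotent groups the number is polynomial in $n$, and all skew-morphisms can be listed in randomized polynomial time (see Theorem 1.4).
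\end{abstract}
\maketitle

\section{Introduction}

Groups are finite, apart from certain free products and their subgroups and quotients in Sections 3 and 5. Logarithms have base $2$ unless a base is shown.

Let $G$ be a group. A permutation $\s$ of $G$ is called a \textit{skew-morphism} if $\s(1)=1$ and each $g\in G$ has an integer $\pi(g)$ such that $\s(gh)=\s(g)\s^{\pi(g)}(h)$ for every $h\in G$. Taking $\pi=1$ gives the automorphisms. We write $\Skew(G)$ for the set of skew-morphisms of $G$. Two subjects lead to this notion.

\vskip 3mm
(1) {\it Group factorizations}: Identify $G$ with its left regular representation. If $\s\in\Skew(G)$, then $X=G\gp\s$ is a group, the \textit{skew-product group} of $\s$, and $\gp\s$ is a core-free complement of $G$ in $X$. Every factorization $X=G\gp c$ with $G\cap\gp c=1$ and $\gp c$ core-free arises in this way, through the rule $cg=\s(g)c^{\pi(g)}$. A theorem of Lucchini \cite{Luc} gives $|\s|<|G|$ for $G\ne1$. See \cite{CJT} for these facts.

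\vskip 3mm
(2) {\it Cayley maps}: By \cite{JS}, a Cayley map on $G$ is regular exactly when its rotation is the restriction of a skew-morphism to one of its orbits. So $G$ carries at most $|G|\,|\Skew(G)|$ regular Cayley maps. These are the maps $\mathcal M(X,\s,\iota)$, where $X=G\gp\s$ is a skew-product group and $\iota$ is an involution with $X=\gp{\s,\iota}$. Two of them are isomorphic, as oriented maps, when the triples $(X,\s,\iota)$ are isomorphic; see \cite{CDL}.

\vskip 3mm
The main problem of the subject is to determine and count the skew-morphisms of a given group, and it has been attacked one family at a time. There are results for cyclic groups \cite{KN,BH}, dihedral groups \cite{HKK} and abelian $p$-groups \cite{DLYZ,He}, and for skew-morphisms of order coprime to $|G|$ \cite{DGL}. Bachrat\'y, Conder and Verret \cite{BCV} settled the nonabelian simple groups, and Chen, Du and Li \cite{CDL} settled their direct powers. In these last two families, every skew-morphism other than an automorphism comes from a $2$-transitive group containing a full cycle.

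Much less is known for a general group of order $n$. If $G$ has $d$ generators, then it has at most $n^d$ automorphisms. The same argument says nothing about skew-morphisms, because the defining identity involves unknown powers of $\s$. Lubotzky's enumeration of $d$-generator groups \cite{Lub} yields $|\Skew(G)|\leqslant n^{O(d\log n)}$. Sterzi and Spiga \cite{SS} give the bound $n^{7\log n+12}$ for the overgroups of $G$ with cyclic stabilizer that occur in their count of Cayley maps. We know of no better general estimate, even for $2$-generator $p$-groups.

Our main result is the following. All implied constants in this paper are absolute, except in Corollary~\ref{cor}.

\begin{theorem}\label{main}
Let $G$ be a group of order $n\geqslant4$ generated by $d\leqslant\log n$ elements.
\begin{itemize}
\item[(1)] If $d\leqslant\sqrt{\log n}$, then $|\Skew(G)|\leqslant n^{O(\sqrt{d\log n})}$. For every $d$, we have $|\Skew(G)|\leqslant n^{O(\sqrt{d\log n}\,\log\log n)}$.
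\item[(2)] At most $n^{O(d\log\log n)}$ skew-morphisms of $G$ have a solvable skew-product group. If $n$ is odd, these are all the skew-morphisms of $G$.
\item[(3)] If $G$ is nilpotent, then $|\Skew(G)|\leqslant n^{O(d^22^d)}$.
\end{itemize}
\end{theorem}

The square root in part (1) is the true order of magnitude.

\begin{theorem}\label{lower}
There is a constant $\delta>0$ such that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[(1)] For each $d$ with $2\leqslant d\leqslant\log n$, some solvable $d$-generator group of order at most $n$ has at least $n^{\delta\sqrt{d\log n}}$ skew-morphisms.
\item[(2)] Some solvable $2$-generator group of order at most $n$ carries at least $n^{\delta\sqrt{\log n}}$ pairwise non-isomorphic regular Cayley maps.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor}
Fix $d\geqslant2$. Among the $d$-generator groups of order at most $n$, the largest number of skew-morphisms and the largest number of non-isomorphic regular Cayley maps are both $n^{\Theta(\sqrt{\log n})}$.
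\end{cor}

In particular, no bounded number of values of $\s$ and $\pi$ determines a skew-morphism of a $2$-generator group. As in \cite{BCV,CDL}, the exceptional behaviour is caused by $2$-transitive groups containing a full cycle. For solvable skew-product groups, our proof also gives a way of finding the skew-morphisms.

\begin{theorem}\label{alg}
There is a randomized algorithm which takes the multiplication table of a group $G$ as in Theorem~\ref{main}, together with $d$, and outputs a list of skew-morphisms of $G$. With probability at least $1-2^{-n}$, the list contains every skew-morphism with a solvable skew-product group. The running time is $n^{O(d\log\log n)}$. If $G$ is nilpotent, then with the same probability all of $\Skew(G)$ can be listed in time $n^{O(d^22^d)}$.
\end{theorem}

These results do not give closed formulas for individual groups. They also leave a factor $\log\log n$ undecided in the exponent when $d>\sqrt{\log n}$, and they leave the following open.

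\begin{prob}
Is the factor $\log\log n$ needed in Theorem~\ref{main}(2)? Does every group of order $n$, whatever its number of generators, carry at most $n^{O(\sqrt{\log n})}$ non-isomorphic regular Cayley maps?
\end{prob}

To prove Theorem~\ref{main}, we bound the number of relations which must be added to $G*\gp\s$ to single out a skew-product group. Counting groups by their relations goes back to Mann \cite{Mann} and Lubotzky \cite{Lub}, and our use of random relations is modelled on Jaikin-Zapirain and Pyber \cite{JP}. The new part is a bound on the extensions of $X=G\gp\s$ which split over both factors. The proof uses the classification of finite simple groups.

Section 2 collects the results we quote. Theorems~\ref{main}, \ref{lower} and \ref{alg} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries}

Throughout, $p$ is a prime and modules are finite-dimensional over $\FF_p$. We put $h^i(Y,V)=\dim H^i(Y,V)$. If $Y$ has $k$ generators, then $h^1(Y,V)\leqslant k\dim V$.

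For $Y_1\leqslant Y$, let $I=I(Y,Y_1)$ be the kernel of the augmentation map $\FF_p[Y/Y_1]\to\FF_p$. For a $Y$-module $V$, set
\begin{align*}
e(Y,Y_1;V)&=\dim\Ext^1_Y(I,V)=h^1(Y,\Hom(I,V)),\\
\kappa(Y,Y_1;V)&=\dim\ker\big(H^2(Y,V)\to H^2(Y_1,V)\big).
\end{align*}
Shapiro's lemma gives the exact sequence
\begin{equation}\label{les}
H^1(Y_1,V)\to\Ext^1_Y(I,V)\to H^2(Y,V)\to H^2(Y_1,V),
\end{equation}
so $\kappa\leqslant e$. Also $\kappa=0$ if $p\nmid|Y:Y_1|$. Both $\kappa$ and $e$ are subadditive along a chain $Y\geqslant Y_1\geqslant Y_2$. For $e$, this follows from
\[0\to\Ind_{Y_1}^YI(Y_1,Y_2)\to I(Y,Y_2)\to I(Y,Y_1)\to0.\]

A {\it $c$-group} is a permutation group containing a full cycle.

\begin{prop}[\cite{Jon}]\label{cgroup}
Let $H$ be a primitive $c$-group of degree $\mu$. If $H$ is solvable, then $H\leqslant\AGL(1,\mu)$ with $\mu$ prime, or $H=S_4$. Otherwise $H$ is $A_\mu$ or $S_\mu$; or $\PGL(k,q)\leqslant H\leqslant\PGammaL(k,q)$ with $\mu=(q^k-1)/(q-1)$; or $(H,\mu)$ is $(\PSL(2,11),11)$, $(M_{11},11)$ or $(M_{23},23)$.
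\end{prop}

\begin{prop}\label{insol}
Let $H$ be an insolvable group in Proposition~\ref{cgroup}, with socle $S$ and point stabilizer $H_1$.
\begin{itemize}
\item[(1)] $N_{S_\mu}(S)$ embeds in $\Aut(S)$ with index at most $2$.
\item[(2)] If $p\mid\mu$ and $\mu>23$, then the quotient of $I(H,H_1)$ by the constant vectors is absolutely irreducible, of dimension $\mu-2$.
\item[(3)] $h^2(H,V)\leqslant25\dim V$ for every $H$-module $V$.
\end{itemize}
\end{prop}
\begin{proof}
Part (1) is read off from the automorphism groups of the socles. Part (2) is due to Mortimer \cite{Mor}; note that $p\nmid q$ in the projective case. For (3), \cite[Theorem B]{GKKL} gives $h^2(S,V)\leqslant17.5\dim V$. Since $S$ is $2$-generated and $H/S$ is metacyclic,
\begin{align*}
h^2(H,V)&\leqslant h^2(H/S,V^S)+h^1(H/S,H^1(S,V))+h^2(S,V)\\
&\leqslant(3+4+17.5)\dim V.\qedhere
\end{align*}
\end{proof}

For a $p$-group $P$, let $P^k$ be the subgroup generated by the $k$-th powers. Recall that $P$ is {\it powerful} if $P'\leqslant P^p$ for odd $p$, or $P'\leqslant P^4$ for $p=2$.

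\begin{prop}[{\cite[2.7, 2.8, 2.12]{DDMS}}]\label{powerful}
\leavevmode
\begin{itemize}
\item[(1)] If $B=\gp{b_1,\dots,b_s}$ is powerful, then $B^p=\gp{b_1^p}\cdots\gp{b_s^p}$.
\item[(2)] Let $P$ be a $p$-group, and let $W$ be the intersection of the kernels of all homomorphisms $P\to\GL(r,p)$. Every $r$-generator normal subgroup of $P$ contained in $W^p$ is powerful.
\end{itemize}
\end{prop}

\begin{prop}\label{modules}
Let $X$ be a group with $s$ generators. The number of simple $X$-modules of order $j=p^k$ is at most $j^{\sqrt{s\log|X|}}$. If $X$ is solvable, it is at most $j^{O(s)}$.
\end{prop}
\begin{proof}
The number is at most $|X|$ and at most $p^{sk^2}$. So its logarithm is at most $(sk^2\log p\cdot\log|X|)^{1/2}$, which gives the first bound. By \cite[Proposition 6.1]{JP}, the group $\GL(k,p)$ has at most $j^{O(s)}$ conjugacy classes of $s$-generator irreducible subgroups. The solvable ones have order at most $j^3$ by \cite{Pal,Wolf}, so each receives at most $j^{3s}$ homomorphisms from $X$.
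\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $G$, $n$, $d$ be as in Theorem~\ref{main}, and put $N=\log n$. Let $X=GC$ be a skew-product group, with $C=\gp c$. Then $|X|<n^2$.

A subgroup of index $b$ in $X$ which contains $G$ equals $G\gp{c^b}$, so it has $d+1$ generators. Taking joins and intersections shows that the set of these indices is closed under $\gcd$ and $\operatorname{lcm}$.

A {\it step} is a pair $Y>Y_1$ of subgroups containing $G$, with $Y_1$ maximal in $Y$. Its {\it degree} is $\mu=|Y:Y_1|$. If $K$ is the core of $Y_1$ in $Y$, then $H=Y/K$ is a primitive $c$-group of degree $\mu$. Its point stabilizer $Y_1/K$ is a quotient of $G$, because $C\cap Y_1\leqslant K$. We call the step {\it solvable} if $H$ is solvable.

We first bound the cohomology lost in a single step (Lemma~\ref{step}), and then show that few steps matter (Lemmas~\ref{deep}--\ref{nilp}). Lemmas~\ref{rho}--\ref{random} turn this into a count.

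\begin{lem}\label{step}
Let $Y>Y_1$ be a step whose degree $\mu$ is divisible by $p$. Let $V$ be a $Y$-module of dimension $v$, and put $e=e(Y,Y_1;V)$. Then
\begin{itemize}
\item[(1)] $e\leqslant(d+1)(\mu-1)v$;
\item[(2)] $e\leqslant3(d+1)v$ if the step is solvable;
\item[(3)] $e=O(\sqrt{dN})\,v$.
\end{itemize}
Parts (1) and (2) hold in any product of a $d$-generator group and a cyclic group.
\end{lem}
\begin{proof}
Put $I=I(Y,Y_1)$. Part (1) holds since $\dim\Hom(I,V)=(\mu-1)v$.

(2) If $\mu=4$, use (1). Otherwise $\mu=p$ and $H\leqslant\AGL(1,p)$. Then $I$ is uniserial for the translation subgroup, and $Y_1/K$ is a $p'$-group. By Maschke's theorem, some $Y_1$-invariant line $L$ complements the radical of $I$, and so generates $I$. This gives an exact sequence $0\to L_0\to\Ind_{Y_1}^YL\to I\to0$ with $\dim L_0=1$. Hence
\[e\leqslant\dim\Hom_Y(L_0,V)+h^1(Y_1,\Hom(L,V))\leqslant(d+2)v.\]

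(3) Since $d\leqslant\sqrt{dN}$, we may assume by (1) and (2) that the step is insolvable and $\mu>\max\{23,\sqrt{N/d}\}$. Put $E=H^1(K,V)$, so that $\dim E\leqslant2Nv$. As $K$ acts trivially on $I$, inflation and restriction give
\[e\leqslant\dim\Ext^1_H(I,V^K)+\dim\Hom_H(I,E).\]
The first term is at most $(d+26)v$, by \eqref{les} and Proposition~\ref{insol}(3). By Proposition~\ref{insol}(2), the second is at most $\dim E/(\mu-2)+\dim E^H$. Here $\dim E/(\mu-2)=O(\sqrt{dN})\,v$, and the five-term exact sequence gives
\[\dim E^H\leqslant h^1(Y,V)+h^2(H,V^K)\leqslant(d+26)v.\qedhere\]
\end{proof}

A chain of steps from $X$ to $G$ may have length comparable to $N$. The next lemma will allow us to keep only the first $O(\log N)$ steps of degree divisible by $p$.

Let $P=Q\gp c$ be a $p$-group with $Q\cap\gp c=1$. Refining $P\geqslant Q$ to a maximal chain shows that each $P_a=Q\gp{c^{p^a}}$ is a subgroup, and that $P_{a+1}$ is normal of index at most $p$ in $P_a$. In particular $P^{p^a}\leqslant P_a$.

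\begin{lem}\label{deep}
Let $P=Q\gp c$ be as above and let $V$ be a $P$-module. Suppose that $p^a\geqslant r=\log_p(|P||V|)$. If a class in $H^2(P,V)$ vanishes on $Q$ and on $\gp c$, then it vanishes on $P_{a+2}$.
\end{lem}
\begin{proof}
Let $\widetilde P$ be the corresponding extension of $V$ by $P$. Lift $Q$ and $\gp c$ isomorphically to subgroups $\widetilde Q$ and $\gp{\tilde c}$ of $\widetilde P$.

Every $p$-element of $\GL(r,p)$ has order dividing $p^a$, and every subgroup of $\widetilde P$ has $r$ generators. So $J=\widetilde P^{p^{a+1}}$ centralizes $V$, and it is powerful by Proposition~\ref{powerful}(2). Therefore $B=JV$ is a powerful normal subgroup of $\widetilde P$.

The image of $B$ in $P$ is $P^{p^{a+1}}$, which contains $c^{p^{a+1}}$ and lies in $\gp{c^{p^{a+1}}}Q$. Hence $B$ is generated by $\tilde c^{\,p^{a+1}}$, some elements $q_1,\dots,q_s$ of $\widetilde Q$, and $V$. By Proposition~\ref{powerful}(1),
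\[B^p=\gp{\tilde c^{\,p^{a+2}}}\gp{q_1^p}\cdots\gp{q_s^p}.\]
Since $B^p\trianglelefteq\widetilde P$, the set $B^p\widetilde Q=\gp{\tilde c^{\,p^{a+2}}}\widetilde Q$ is a subgroup. It maps onto $P_{a+2}$ and has order at most $|P_{a+2}|$. So the extension splits over $P_{a+2}$.
\end{proof}

The proof of the next lemma uses the fact that a full cycle has almost no roots in the automorphism group of the socle. This idea appears in the proof of \cite[Lemma 3.2]{CDL}.

\begin{lem}\label{few}
In a chain of steps from $X$ to $G$, at most nine steps are insolvable with degree divisible by $p$ and greater than $N^{1/8}$.
\end{lem}
\begin{proof}
Let $Y>Y_1$ be the last such step, of degree $\mu$. Let $S$ be the socle of the associated group $H$, and put $b=|X:Y|$. Consider the group induced by $X$ on $X/Y_1$. It has $b$ blocks of size $\mu$. Let $\Delta$ be the block $Y/Y_1$, and let $L$ be the kernel of the action on the blocks.

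The element $c^b$ acts as an element of $L$ and induces a $\mu$-cycle $\gamma$ on $\Delta$. So $S\leqslant L^\Delta\leqslant H$, and the last term of the derived series of $L$ is a subdirect subgroup of $S^b$. By \cite[Lemma, p.~328]{Scott}, it is a direct product of $t$ full diagonal subgroups, whose supports form an $X$-invariant partition of the set of blocks. Thus $t\mid b$, the set $G\gp{c^t}$ is a subgroup, and $60^t\leqslant n^2$. In particular $t\leqslant N$.

The element $c^t$ normalizes the simple factor whose support contains $\Delta$. So it induces an automorphism $\theta$ of $S$, and $\theta^{b/t}=\gamma$. By Proposition~\ref{insol}(1), $\theta^2$ lies in $\Sym(\Delta)$. It commutes with $\gamma$, so $\theta^2\in\gp\gamma$ and $\theta^{2\mu}=1$. Since $\theta^{b/t}$ has order $\mu$ and $p\mid\mu$, the $p$-part of $b/t$ is at most $2$.

Let $1=b_0,b_1,\dots,b_k=b$ be the indices in the chain from $X$ to $Y$. Put $\mu_i=b_{i+1}/b_i$ and $t_i=\gcd(b_i,t)$. Then $\operatorname{lcm}(b_i,t_{i+1})=b_it_{i+1}/t_i$ is the index of a subgroup lying between two consecutive terms of the chain. Hence $t_{i+1}/t_i\in\{1,\mu_i\}$. So the $\mu_i$ fall into two families, with products $t$ and $b/t$. The first family has at most seven members greater than $N^{1/8}$, and the second has at most one member divisible by $p$.
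\end{proof}

For nilpotent groups we need a bound which does not depend on the order.

\begin{lem}\label{nilp}
Let $P=Q\gp c$ be a $p$-group, where $Q\cap\gp c=1$ and $Q$ has $d$ generators. Then $e(P,Q;V)=O(d^22^d)\dim V$ for every $P$-module $V$.
\end{lem}
\begin{proof}
All composition factors of $V$ are trivial, so we may take $V=\FF_p$. By Lemma~\ref{step}(2) and subadditivity, it suffices to find $a\leqslant2^{d+1}d$ with $e(P_a,Q;\FF_p)\leqslant2d+2$. We do this in three parts.

\vskip 3mm (i) Choose $a$.
\vskip 3mm

Let $U_a$ be the space of homomorphisms $P_a\to\FF_p$ which kill $c^{p^a}$. Restriction identifies these spaces with a chain $U_0\subseteq U_1\subseteq\cdots$ in $\Hom(Q,\FF_p)$. Call $\e\in U_a$ {\it admissible} if $\e=0$ or $p=2$. Altogether there are at most $2^d$ admissible elements.

For admissible $\e\in U_a$ and $b\geqslant a$, the kernel of $\e$ on $P_b$ is $P_b^\e=Q^\e\gp{c^{p^b}}$. Here $Q^\e$ has index at most $2$ in $Q$, so it has $2d$ generators. Define $U_b^\e$ from $P_b^\e$ as $U_b$ was defined from $P_b$. The chain $U_a^\e\subseteq U_{a+1}^\e\subseteq\cdots$ increases at most $2d$ times. Hence there is $a\leqslant2^{d+1}d$ with
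\begin{equation}\label{stable}
U_a^\e=U_{a+1}^\e\quad\text{for every admissible }\e\in U_a.
\end{equation}
Replacing $P$ by $P_a$, we assume that $a=0$. We may also assume that $c\ne1$.

\vskip 3mm (ii) Study the action on functions.
\vskip 3mm

Let $\mathcal F$ be the module of functions $P/Q\to\FF_p$, and put $u=c-1$ and $\mathcal F_k=\ker u^k$. The operator $u$ has a single Jordan block, so the $\mathcal F_k$ form the only complete flag invariant under $c$. As $P$ is a $p$-group, this flag is $P$-invariant. For $1\leqslant k<|c|$, define a homomorphism $\chi_k:P\to\FF_p$ by
\[(x-1)f\equiv\chi_k(x)\,uf\pmod{\mathcal F_{k-1}}\qquad(f\in\mathcal F_{k+1}).\]
Let $c$ act on $T=\Hom(P_1,\FF_p)$ by conjugation. We claim that
\begin{equation}\label{norm}
\chi_k|_{P_1}\in(c-1)^{p-1}T.
\end{equation}

Let $\Delta_0,\dots,\Delta_{p-1}$ be the orbits of $P_1$. Since $u^p=c^p-1$, the space $\mathcal F_{pj}$ is the direct sum of the $j$-th terms of the analogous flags for $(P_1,c^p)$ on the $\Delta_i$. So $P_1$ acts trivially on $\mathcal F_{pj+p}/\mathcal F_{pj}$, and $\chi_k|_{P_1}=0$ if $p\nmid k$.

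Now let $k=pj$, and let $\psi_i\in T$ be the analogue of $\chi_j$ on $\Delta_i$. The element $c$ permutes the $\psi_i$ cyclically. Take $f$ with $u^kf=1$, and $x\in P_1$. The function $(c^p-1)^{j-1}(x-1)f$ has the constant value $\psi_i(x)$ on $\Delta_i$. Applying $u^{p-1}=1+c+\dots+c^{p-1}$ gives $\chi_k(x)=\sum_i\psi_i(x)$. This proves \eqref{norm}.

By \eqref{stable} we have $U_0=U_1$, so $c$ fixes $U_1$ pointwise. Also $U_1$ has codimension at most $1$ in $T$, and $(c-1)T\subseteq U_1$ because $c$ centralizes $c^p$. So $(c-1)^2T=0$, and $(c-1)^{p-1}T$ is spanned by a single admissible $\e\in U_0$. By \eqref{norm}, the group $P_1^\e$ acts trivially on every $\mathcal F_{k+1}/\mathcal F_{k-1}$.

\vskip 3mm (iii) Count the cocycles.
\vskip 3mm

We have $e(P,Q;\FF_p)=h^1(P,A)$, where $A=\mathcal F/\mathcal F_1$. Put $A_k=\mathcal F_{k+1}/\mathcal F_1$. Let $\phi:P_0^\e\to A$ be a cocycle with $\phi(c)=0$. Take $k$ minimal such that $\phi$ has values in $A_k$, and suppose that $k\geqslant2$.

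By (ii), $\phi$ induces a homomorphism $P_1^\e\to A_k/A_{k-2}$ which kills $c^p$. By \eqref{stable}, this extends to a homomorphism on $P_0^\e$, so it is unchanged by conjugation by $c$. For $g\in Q^\e$ we get
\[c\,\phi(g)=\phi(cgc^{-1})\equiv\phi(g)\pmod{A_{k-2}},\]
whence $\phi(g)\in A_{k-1}$. As $P_0^\e=Q^\e\gp c$, this contradicts the choice of $k$. So $\phi$ is a homomorphism into $A_1\cong\FF_p$, and these cocycles form a space of dimension at most $2d$.

A cocycle on $P$ which vanishes on the normal subgroup $P_0^\e$ has values in $A^{\gp c}=A_1$, so it is a homomorphism on $P/P_0^\e$. Hence the cocycles on $P$ which vanish at $c$ form a space of dimension at most $2d+1$. They represent all classes which vanish on $\gp c$. Finally $h^1(\gp c,A)\leqslant\dim A/uA=1$, so $h^1(P,A)\leqslant2d+2$.
\end{proof}

From now on, $\rho$ denotes any one of the following quantities whose hypothesis holds:
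\begin{equation}\label{cases}
\rho=\begin{cases}
\sqrt{dN}\,\log N&\text{in general},\\
\sqrt{dN}&\text{if }d\leqslant\sqrt N,\\
d\log N&\text{if $X$ is solvable},\\
d^22^d&\text{if $G$ is nilpotent}.
\end{cases}
\end{equation}
In the last case $X$ is also solvable, by the Kegel--Wielandt theorem \cite[VI.4.3]{Hup}. We call the last two cases the {\it solvable cases}.

\begin{lem}\label{rho}
Let $V$ be an $X$-module with $|V|\leqslant n^2$. The classes in $H^2(X,V)$ which vanish on both $G$ and $C$ form a space of dimension $O(\rho)\dim V$.
\end{lem}
\begin{proof}
By \cite[VI.4.6]{Hup}, some Sylow $p$-subgroup of $X$ has the form $P=QC_p$, where $Q$ and $C_p$ are Sylow $p$-subgroups of $G$ and $C$. Restriction to $P$ is injective, so $\kappa(X,G;V)\leqslant e(P,Q;V)$. If $G$ is nilpotent, then $Q$ has $d$ generators, and Lemma~\ref{nilp} settles the last case of \eqref{cases}.

For the other cases put $a=\lceil\log4N\rceil$, so that $p^a\geqslant\log_p(|P||V|)$. Fix a chain of steps from $X$ to $G$. Let $Y$ be its first term with index divisible by $p^{a+2}$, or let $Y=G$ if there is no such term. In the former case, $Q(C_p\cap Y)$ is a Sylow $p$-subgroup of $Y$ contained in $P_{a+2}$, and Lemma~\ref{deep} applies. So in both cases our classes vanish on $Y$, and it suffices to bound $\kappa(X,Y;V)$.

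Only steps of degree divisible by $p$ contribute, and at most $a+2=O(\log N)$ of them lie above $Y$. Parts (3) and (2) of Lemma~\ref{step} now give the first and third cases. Lemma~\ref{few}, together with all three parts of Lemma~\ref{step}, gives
\[\kappa(X,Y;V)=O\big(\sqrt{dN}+dN^{1/8}\log N\big)\dim V,\]
which settles the second case.
\end{proof}

Fix $m<n$, and let $F=G*\gp{c\mid c^m}$. For $\s\in\Skew(G)$ of order $m$, let $X_\s$ be its skew-product group. Let $R_\s$ be the kernel of the map $F\to X_\s$ which is the identity on $G$ and sends $c$ to $\s$. The $nm$ elements $gc^i$ form a transversal for $R_\s$, so $R_\s$ determines $\s$. For $w\in F$, let $\nu_\s(w)$ be the element of this transversal lying in $wR_\s$.

Let $\mathcal N_\s$ be the set of subgroups $M\trianglelefteq F$ such that $M<R_\s$ and $R_\s/M$ is a chief factor of $F$ of order at most $n^2$. In the solvable cases we also require $R_\s/M$ to be abelian.

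\begin{lem}\label{sum}
There is a positive integer $t=O(\rho)$, independent of $m$ and $\s$, such that
\[\sum_{M\in\mathcal N_\s}|R_\s:M|^{-t}<\tfrac14.\]
\end{lem}
\begin{proof}
As $\sum_{j\geqslant2}j^{-3}<\frac14$, it suffices to show that $\mathcal N_\s$ has at most $j^{O(\rho)}$ members of index $j$ in $R_\s$.

Suppose that $R_\s/M$ is abelian. Then it is a simple $X_\s$-module $V$, and Proposition~\ref{modules} leaves at most $j^{O(\rho)}$ choices for $V$. Given $V$, there are at most $|\Hom_F(R_\s,V)|$ choices for $M$. Consider the exact sequence
\[H^1(F,V)\to\Hom_F(R_\s,V)\to H^2(X_\s,V)\to H^2(F,V).\]
The first group has order at most $j^{d+1}$, and every class in the kernel of the last map vanishes on $G$ and on $C$. So $|\Hom_F(R_\s,V)|\leqslant j^{O(\rho)}$ by Lemma~\ref{rho}.

Suppose that $R_\s/M\cong S^k$ with $S$ nonabelian simple, so that $k\leqslant N$. There are at most two simple groups of each order, and hence at most $j$ choices for $S^k$. The subgroup $M$ is the intersection of $R_\s$ with the kernel of a homomorphism $F\to\Aut(S^k)$. Since $|\Aut(S)|\leqslant|S|^2$, the number of these homomorphisms is at most
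\[(|S|^{2k}k!)^{d+1}\leqslant j^{(d+1)(2+\log N)}.\]
We are in one of the first two cases of \eqref{cases}, where $d\log N=O(\rho)$.
\end{proof}

Let $\mathcal S_m$ be the set of skew-morphisms of $G$ of order $m$. In the solvable cases, include only those with $X_\s$ solvable.

\begin{lem}\label{random}
With $t$ as in Lemma~\ref{sum}, we have $|\mathcal S_m|\leqslant2(nm)^t$.
\end{lem}
\begin{proof}
Given $w_1,\dots,w_t\in F$, call $\s\in\mathcal S_m$ {\it good} if no member of $\mathcal N_\s$ contains all the elements $r_i=\nu_\s(w_i)^{-1}w_i$ of $R_\s$.

Let $D$ be the intersection of the normal subgroups of $F$ of index at most $n^4$. Choose the $w_i$ independently and uniformly in the finite group $F/D$. For fixed $\s$, the $r_i$ are then independent and uniform in $R_\s/D$. By Lemma~\ref{sum}, $\s$ is good with probability at least $\frac34$. So we can fix $w_1,\dots,w_t$ for which at least half of $\mathcal S_m$ is good.

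Suppose that $\s$ is good, and that $\nu_\tau(w_i)=\nu_\s(w_i)$ for all $i$ and some $\tau\in\mathcal S_m\setminus\{\s\}$. Then all $r_i$ lie in $R_\s\cap R_\tau$. This is a proper subgroup of $R_\s$, since $R_\s$ and $R_\tau$ are distinct and have the same index. Choose $M\trianglelefteq F$ maximal subject to $R_\s\cap R_\tau\leqslant M<R_\s$. Then $R_\s/M$ is isomorphic to a chief factor of $X_\tau$. So $M\in\mathcal N_\s$, a contradiction.

Thus the good $\s$ have distinct tuples $(\nu_\s(w_1),\dots,\nu_\s(w_t))$, and there are only $(nm)^t$ tuples.
\end{proof}

Summing Lemma~\ref{random} over $m<n$ gives the bound $2n^{2t+1}=n^{O(\rho)}$ in each case of \eqref{cases}. These are the four bounds of Theorem~\ref{main}.

It remains to show that $X$ is solvable when $n$ is odd. The insolvable groups in Proposition~\ref{cgroup} have point stabilizers of even order, so every step is solvable. The group induced by $X$ on $X/G$ embeds in the iterated wreath product of the groups $H$ along a chain of steps, and hence is solvable. The kernel of this action has odd order, so it is solvable too. This completes the proof of Theorem~\ref{main}. \qed

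\section{Proof of Theorem~\ref{lower}}

We construct a $3$-group with an action of $\AGL(1,q)$ which extends to $\PGL(2,q)$ in very many ways.

Let $q=2^f$ with $f\geqslant3$ odd, so that $3\mid q+1$. Let $H=\PGL(2,q)$ act on the projective line $\Omega$. Let $H_1=\AGL(1,q)$ be the stabilizer of $\infty$, a $3'$-group, and let $c\in H$ be a $(q+1)$-cycle.

Let $I$ be the module of functions $\Omega\to\FF_3$ with sum zero, and let $U$ be its quotient by the constants. As an $H_1$-module, $U$ is the space of functions on $\FF_q$ with sum zero. Over $\overline\FF_3$, this is the sum of the $q-1$ nontrivial characters of the translation group, which $H_1$ permutes transitively. So $U$ is absolutely irreducible for $H_1$, and hence for $H$.

\begin{exam}\label{ex}
Let $T=\FF_3^t$ and $Z=\FF_3^s$, where $s\leqslant\binom t2$. Choose an alternating bilinear map $\beta:T\times T\to Z$ whose values span $Z$. Let $\widetilde E$ be the set of pairs $(v,z)$, where $z\in Z$ and $v:\Omega\to T$ has sum zero. This is a $3$-group under the product
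\[(v,z)(v',z')=\Big(v+v',\ z+z'+\sum_{x\in\Omega}\beta(v(x),v'(x))\Big),\]
and $H$ acts on it through the first coordinate. Put
\[E=\{(v,z)\in\widetilde E\mid v(\infty)=0\},\qquad G=E\rtimes H_1.\]
Then $G$ is solvable, of order $3^{t(q-1)+s}q(q-1)$.

Identify $T$ with the constant functions. For $\theta\in\Hom(T,Z)$, the set $D_\theta=\{(a,\theta(a))\mid a\in T\}$ is a central subgroup of $\widetilde E\rtimes H$, and $\widetilde E=E\times D_\theta$. So $G$ embeds in
\[X_\theta=(\widetilde E/D_\theta)\rtimes H,\]
and $X_\theta=G\gp c$ with $G\cap\gp c=1$. The subgroup $\gp c$ is core-free because $H$ is simple. We obtain a skew-morphism $\s_\theta$ of $G$. On $E$ it is conjugation by $c$ in $X_\theta$, that is,
\[\s_\theta(v,z)=(cv-a,\ z-\theta(a)),\qquad\text{where }a=v(c^{-1}\infty).\]
Every $a\in T$ occurs here, so $\s_\theta$ determines $\theta$. Therefore $|\Skew(G)|\geqslant3^{ts}$.
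\end{exam}

Commutators of functions supported on two given points of $\FF_q$ show that $Z=E'$. So $Z\leqslant\Phi(E)$, and $Z$ lies in the Frattini subgroups of $G$ and $X_\theta$. The quotients by $Z$ are $U^t\rtimes H_1$ and $U^t\rtimes H$. To generate them we use a standard argument of Gasch\"utz.

\begin{lem}\label{gen}
Let $L=\gp{h_1,\dots,h_d}$ act absolutely irreducibly on $U$. Embed the space $Z^1(L,U)$ of cocycles in $U^d$ by evaluation at the $h_i$. Let $v_1,\dots,v_d\in U^t$ be the rows of a matrix whose $t$ columns are linearly independent modulo $Z^1(L,U)$. Then $v_1h_1,\dots,v_dh_d$ generate $U^t\rtimes L$.
\end{lem}
\begin{proof}
Otherwise the subgroup they generate meets $U^t$ in a proper submodule. This is killed by a nonzero $L$-homomorphism $\lambda:U^t\to U$, which is a linear combination of the projections. The elements $\lambda(v_i)h_i$ then generate a complement in $U\rtimes L$. So the same combination of the columns is a cocycle, a contradiction.
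\end{proof}

\subsection{Existence of groups with many skew-morphisms}

Put $N=\log n$. If $d>N/192$, then the elementary abelian $2$-group of rank $\lfloor N/192\rfloor$ already has enough automorphisms. So let $d\leqslant N/192$. Take the largest $q$ as above with $3dq^2\leqslant N$; then $48dq^2>N$. Apply Example~\ref{ex} with
\[t=(d-1)(q-1),\qquad s=t(q-2)/2.\]
Then $\log|G|\leqslant3tq\leqslant N$.

The group $H_1$ has two generators, and $\dim Z^1(H_1,U)=q-1$ because $3\nmid|H_1|$. So $U^d/Z^1(H_1,U)$ has dimension $t$, and $G$ has $d$ generators by Lemma~\ref{gen}. Finally,
\[\log|\Skew(G)|\geqslant ts\geqslant\frac{d^2q^3}{64}\geqslant\frac{N\sqrt{dN}}{64\cdot48^{3/2}}.\]
This proves part (1).

\subsection{Existence of groups with many regular Cayley maps}

Take the largest $q$ as above with $3q^2\leqslant N$, and put $t=q/2-2$ and $s=\binom t2$. As before, $G$ has two generators and order at most $n$.

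The only maximal subgroup of $H$ containing $c$ is dihedral of order $2(q+1)$; see \cite[II.8.27]{Hup}. So $H=\gp{c,j}$ for some involution $j$. Since $j$ has $q/2$ transpositions on $\Omega$, its $(-1)$-eigenspace $U^-$ in $U$ has dimension $q/2$.

As $H^1(H_1,U)=0$, the group $H^1(H,U)$ is a quotient of $\Hom_H(I,U)\cong\FF_3$. Also $\dim U^{\gp c}\leqslant1$, because $U$ is a cyclic $\FF_3\gp c$-module. Hence the cocycles $H\to U$ which vanish at $c$ form a space of dimension at most $2$. So we can choose $u_1,\dots,u_t\in U^-$ such that the pairs $(0,u_k)$ are independent modulo $Z^1(H,U)$.

Put $v=(u_1,\dots,u_t)$. By Lemma~\ref{gen}, $c$ and the involution $vj$ generate $X_\theta/Z$. As $|Z|$ is odd, $vj$ lifts to an involution $\iota_\theta$, and $X_\theta=\gp{c,\iota_\theta}$. Thus each $\theta$ gives a regular Cayley map $\mathcal M(X_\theta,c,\iota_\theta)$ on $G$.

The triple $(X_\theta,c,\iota_\theta)$ and the embedding $G\to X_\theta$ together determine $\s_\theta$. There are at most $|X_\theta|^2\leqslant n^4$ such embeddings. So we obtain at least $3^{ts}/n^4$ non-isomorphic maps. Since $ts=\Theta(q^3)=\Theta(N^{3/2})$, part (2) follows. \qed

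\vskip 3mm
Corollary~\ref{cor} follows from Theorems~\ref{main}(1) and~\ref{lower}, because $G$ carries at most $|G|\,|\Skew(G)|$ regular Cayley maps.

\section{Proof of Theorem~\ref{alg}}

We use the notation of Lemmas~\ref{sum} and~\ref{random} in the solvable cases. Fix $m<n$, and present $F$ by the multiplication table of $G$ and the relation $c^m=1$.

\vskip 3mm (1) Choose the words.
\vskip 3mm

Choose $w_1,\dots,w_t$ by independent lazy random walks with steps in $G\cup\{c^{\pm1}\}$. On any quotient of $F$ of order at most $n^4$, such a walk has spectral gap at least $n^{-O(1)}$. So after $n^{O(1)}$ steps, every element of the quotient has probability at most $1+1/t$ times the uniform one. By Lemma~\ref{sum}, a given $\s\in\mathcal S_m$ fails to be good with probability at most $\frac14(1+1/t)^t<\frac34$.

\vskip 3mm (2) Try all values.
\vskip 3mm

For each of the $(nm)^t$ tuples $(x_1,\dots,x_t)$ of elements of the form $gc^i$, add the relations $w_k=x_k$ to $F$, obtaining a group $\Gamma$. We build finite quotients $\Gamma/R$, starting from $R=\Gamma$.

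Given $\Gamma/R$, compute the module $R/R'R^p$ for each prime $p\leqslant n^2$, by Reidemeister--Schreier rewriting and linear algebra. If one of these modules has a simple quotient of order at most $n^2$, replace $R$ by the corresponding kernel. Such a quotient can be found, or shown not to exist, in time polynomial in $p$ and the size of the input \cite{Ron}. Stop when there is none, or when $|\Gamma:R|>nm$.

If the last quotient is an exact product of $G$ and a core-free subgroup $\gp c$ of order $m$, output the corresponding skew-morphism. Each tuple takes time $n^{O(1)}$.

\vskip 3mm (3) Show that every good $\s$ is output.
\vskip 3mm

Take $x_k=\nu_\s(w_k)$, and regard the subgroups $R$ as subgroups of $F$. Suppose that $R\geqslant R_\s$ is replaced by a subgroup $R_1$ not containing $R_\s$. Then $R_\s/(R_\s\cap R_1)\cong R/R_1$ as $F$-modules. So $R_\s\cap R_1$ belongs to $\mathcal N_\s$ and contains every $x_k^{-1}w_k$, which is impossible for good $\s$.

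Hence $R\geqslant R_\s$ throughout. While $R>R_\s$ the process can continue, because $X_\s$ is solvable of order $nm$. So it ends at $R=R_\s$ and outputs $\s$.

\vskip 3mm
Repeat (1) and (2) independently $O(n+t\log n)$ times for each $m<n$. There are at most $2n^{2t+1}$ skew-morphisms to be found, so with probability at least $1-2^{-n}$ none is missed. The total time is $n^{O(t)}=n^{O(\rho)}$. \qed

\end{document}
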